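\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Tr}{Tr}

\title[The tangent line to the eigencurve in weight one]{On the tangent line to the eigencurve at classical weight one points}
\author{Claude}
\date{Autonomous unpublished manuscript}

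\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bella\"iche and Dimitrov on the smoothness of the eigencurve, and its \'etaleness over the weight space, at $p$-regular cusp forms of weight one. Both assertions are read off from one linear equation, furnished by one global unit.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In weight at least two, the control theorems of Hida \cite{hida} and Coleman \cite{coleman} determine the local geometry of the eigencurve at regular non-critical classical points. They do not apply in weight one, where the regular cuspidal points were treated by Bella\"iche and Dimitrov \cite{BD}. The purpose of this note is to give a simpler proof of their theorem.

We begin with notation. Let $\bar\Q$ be the algebraic closure of $\Q$ in $\C$, write $G_L$ for the absolute Galois group of a field $L$, and let $\tau\in G_\Q$ be complex conjugation. Let $p$ be any prime. We choose an embedding $\iota_p:\bar\Q\hookrightarrow\bar\Q_p$, usually omitted from the notation. It determines inertia and decomposition groups $I_p\subset G_{\Q_p}\subset G_\Q$. Frobenius elements are arithmetic.

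Let $f=\sum a_nq^n$ be a cuspidal newform of weight one, level $M$ and character $\varepsilon$. By \cite[Th\'eor\`emes 4.1 and 4.6]{DS}, the $L$-function of $f$ is the Artin $L$-function of an irreducible representation
\[
\rho:G_\Q\to\GL_2(\bar\Q)
\]
with finite image, and $\rho(\tau)$ has eigenvalues $1$ and $-1$. Write
\[
T^2-a_pT+\varepsilon(p)=(T-\alpha)(T-\beta),
\]
where $\varepsilon(p)=0$ if $p\mid M$. The form $f$ is called \emph{regular} at $p$ when $\alpha\ne\beta$. In that case let $\alpha$ be any non-zero root. The eigenform $f_\alpha(z)=f(z)-\beta f(pz)$ has $U_p$-eigenvalue $\alpha$, a root of unity.

Let $N$ be the largest divisor of $M$ prime to $p$, and let $\cC$ be the eigencurve of tame level $N$ for the operators $U_p$ and $T_\ell$, $\ell\nmid Np$. It carries a weight map $\kappa$ to the space $\cW$ of continuous characters of $\Z_p^\times\times(\Z/N\Z)^\times$. We write $x$ for the point of $\cC$ given by $f_\alpha$.

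\begin{thm}[{Bella\"iche--Dimitrov \cite[Theorem 1.1]{BD}}]\label{main-thm}
If $f$ is regular at $p$, then $x$ is a smooth point of $\cC$. The map $\kappa$ fails to be \'etale at $x$ exactly when the following condition holds:
\begin{itemize}
\item[(RM)] $\rho_{|G_K}$ is reducible for some real quadratic field $K$ in which $p$ splits.
\end{itemize}
\end{thm}

The case (RM) had been studied earlier by Cho and Vatsal \cite{CV}. The proof in \cite{BD} identifies the completed local ring at $x$ with a universal deformation ring. To find the tangent space of that ring, it computes global and local Galois cohomology groups, decomposes a $\bar\Q$-rational part of the cohomology into irreducible representations, and then goes through cases according to the projective image of $\rho$, the signature of the quadratic field if there is one, and the splitting of $p$. None of these steps occurs below.

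We do keep three ideas of \cite{BD}: to control tangent vectors by ordinary deformations, to expand these in $p$-adic logarithms by class field theory, and to appeal to the Baker--Brumer theorem. The other ingredients have precedents too. Our matrix $\Theta$ is a version of the logarithm of the Stark unit of $\ad^0\rho$. Darmon, Lauder and Rotger \cite{DLR}, building on Theorem~\ref{main-thm}, use orthogonality to this logarithm to compute first order deformations explicitly. Non-vanishing results akin to Proposition~\ref{entries} appear in \cite[\S2]{GV} and \cite[\S2]{BMP}, and ordinarity is expressed by identities for a pseudo-character in \cite{CS}. Our contribution is the observation that, once $\Theta$ is written as a combination of complex conjugations, the whole theorem follows from inspecting its first column.

\medskip

Here is the plan of the proof. In \S\ref{deforms} we attach to an ordinary first order deformation of $\rho$ a matrix $Y=\smat{a&b\\0&0}$, in which $a$ measures the variation of the weight. In \S\ref{baker} we choose a unit $u$ in the field cut out by $\rho$ and form the sum
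\[
\Theta=\sum_{g}\log_p(gu)\,\rho(g\tau g^{-1})
\]
over the Galois group of that field. An entry of $\Theta$ vanishes only if it vanishes in every $\rho(g\tau g^{-1})$. In \S\ref{tangent} the reciprocity law for $u$ becomes the equation
\[
\Theta_{11}\,a+\Theta_{21}\,b=0.
\]
It is non-trivial because $\rho(\tau)$ is invertible, and this gives smoothness. It forces $a=0$ exactly when every complex conjugation is upper triangular, and this is (RM). The passage from the eigencurve to deformations is made in \S\ref{hecke}, and we conclude in \S\ref{main}.

\section{First order deformations}\label{deforms}

From now on $f$ is regular at $p$. Let $H\subset\bar\Q$ be the fixed field of $\ker\rho$ and put $G=\Gal(H/\Q)$.

\subsection{Ordinary cocycles}

Comparing Euler factors at $p$ shows that $\alpha$ is an eigenvalue of $\Frob_p$ on the $I_p$-invariants of $\rho$. By Maschke's theorem there is a basis $(e_1,e_2)$ of $\bar\Q^2$, used for all matrices below, in which
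\[
\rho_{|G_{\Q_p}}=\diag(\psi',\psi''),\qquad \psi''\text{ unramified},\qquad \psi''(\Frob_p)=\alpha .
\]
If $p\nmid M$, then $\psi'$ is unramified and sends $\Frob_p$ to $\beta$. If $p\mid M$, the Euler factor has degree one, so $\psi'$ is ramified. In both cases we can fix a Frobenius element $\phi\in G_{\Q_p}$ with
\begin{equation}\label{phi}
\rho(\phi)=\diag(\gamma,\alpha),\qquad\gamma\ne\alpha .
\end{equation}

Let $E\subset\bar\Q_p$ be a finite extension of $\Q_p$ containing $H$, the entries of $\rho$ and the field of definition of $x$. Let $E[\epsilon]$ be the ring of dual numbers. The continuous lifts of $\rho$ to $\GL_2(E[\epsilon])$ are the maps $\rho_X=(1+\epsilon X)\rho$, where $X:G_\Q\to M_2(E)$ is a continuous cocycle:
\[
X(gh)=X(g)+\rho(g)X(h)\rho(g)^{-1}.
\]
Setting $\delta_X(g)=\Tr(X(g)\rho(g))$, we have
\begin{equation}\label{trdet}
\Tr\rho_X=\Tr\rho+\epsilon\,\delta_X,\qquad \det\rho_X=(1+\epsilon\Tr X)\det\rho .
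\end{equation}

\begin{defn}
A cocycle $X$ is \emph{ordinary} if for every $i\in I_p$ the second row of $X(i)$ is zero, or equivalently the second row of $\rho_X(i)-1$ is zero. The ordinary cocycles form an $E$-vector space $Z$.
\end{defn}

The arithmetic content of Theorem~\ref{main-thm} is the following statement, to be proved in \S\ref{tangent}.

\begin{thm}\label{galois}
The vector space $\{\delta_X : X\in Z\}$ has dimension at most one. If $X\in Z$ and $\delta_X\neq0$, then $\Tr X$ vanishes on $I_p$ if and only if \textup{(RM)} holds.
\end{thm}

\subsection{Use of class field theory}

\begin{prop}\label{cft}
There is a linear map $Z\to M_2(E)$, $X\mapsto Y=\smat{a&b\\0&0}$, with the following properties.
\begin{enumerate}
\item[(i)] If $Y=0$, then $\delta_X=0$.
\item[(ii)] $\Tr X$ vanishes on $I_p$ if and only if $a=0$.
\item[(iii)] $\sum_{g\in G}\log_p(gu)\,\rho(g)^{-1}Y\rho(g)=0$ for every $u\in\cO_H^\times$.
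\end{enumerate}
\end{prop}

\begin{proof}
For $h\in G_H$ we have $\rho_X(h)=1+\epsilon X(h)$. Hence $X_{|G_H}$ is a homomorphism, and $X(ghg^{-1})=\rho(g)X(h)\rho(g)^{-1}$ for $g\in G_\Q$. Composing with the Artin map, which is surjective and $G$-equivariant, gives a continuous homomorphism
\[
\xi:\mathbb{A}_H^\times/H^\times\to M_2(E),\qquad \xi(gz)=\rho(g)\xi(z)\rho(g)^{-1}\quad(g\in G).
\]
Its image is a torsion-free pro-$p$ group. So $\xi$ kills $H_w^\times$ for $w$ archimedean and $\cO_w^\times$ for finite $w\nmid p$, and by continuity it kills the product of these groups. Put $\cO_p=\cO_H\otimes\Z_p=\prod_{w\mid p}\cO_w$, and let $\xi_p$ be the restriction of $\xi$ to $\cO_p^\times$. It follows that $\xi_p$ vanishes on $\cO_H^\times$, and that $\xi$ factors through the class group of $H$ if $\xi_p=0$.

The logarithm maps $\cO_p^\times$ with finite kernel onto a lattice in $H\otimes\Q_p$. The embeddings $\iota_p\circ g$, $g\in G$, form a basis of the $\Q_p$-linear maps $H\otimes\Q_p\to E$. Therefore the functions $\lambda_g(z)=\log_p(\iota_p(gz))$ form a basis of the continuous homomorphisms $\cO_p^\times\to E$, and $\xi_p=\sum_g\lambda_gY_g$ for unique matrices $Y_g$ depending linearly on $X$. Set $Y=Y_1$. Comparing the coefficients of $\lambda_g(z)$ in $\xi_p(gz)=\rho(g)\xi_p(z)\rho(g)^{-1}$ gives $Y=\rho(g)Y_g\rho(g)^{-1}$. Thus
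\begin{equation}\label{expansion}
\xi_p=\sum_{g\in G}\lambda_g\cdot\rho(g)^{-1}Y\rho(g),
\end{equation}
and (iii) follows.

Let $w$ be the place of $H$ defined by $\iota_p$, with decomposition group $D\subset G$. On the factor $\cO_w^\times$ of $\cO_p^\times$, the $\lambda_g$ with $g\notin D$ vanish. Those with $g\in D$ vanish on the other factors, so they remain linearly independent on $\cO_w^\times$. By local class field theory $\xi(\cO_w^\times)=X(I_p\cap G_H)$, and these matrices have zero second row. By \eqref{expansion} so does $Y$, that is, $Y=\smat{a&b\\0&0}$. Moreover $\Tr\xi=a\sum_{g\in D}\lambda_g$ on $\cO_w^\times$. This gives (ii), since the homomorphism $\Tr X:I_p\to E$ is zero as soon as it is zero on a subgroup of finite index.

Finally suppose that $Y=0$. Then $\xi_p=0$, so $\xi=0$ because the class group is finite. Thus $\rho_X$ factors through $G$. The matrix $|G|^{-1}\sum_{g\in G}\rho_X(g)\rho(g)^{-1}$ is congruent to $1$ modulo $\epsilon$ and intertwines $\rho$ with $\rho_X$. Hence $\delta_X=0$.
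\end{proof}

\section{An application of the Baker--Brumer theorem}\label{baker}

\subsection{Reminder on global units}

The Baker--Brumer theorem \cite{brumer} concerns algebraic numbers that are $p$-adic units. It says that if their $p$-adic logarithms are linearly independent over $\Q$, then they are so over $\bar\Q$. The only $p$-adic units killed by $\log_p$ are the roots of unity, so the theorem applies to a system of fundamental units of $H$ and shows that
\begin{equation}\label{BB}
\bar\Q\otimes_\Z\cO_H^\times\to\bar\Q_p,\qquad c\otimes z\mapsto c\log_p z,\qquad\text{is injective.}
\end{equation}

By Dirichlet's theorem, the logarithms of the absolute values at all archimedean places but one map $\cO_H^\times$ onto a full lattice. Such a lattice contains a vector with all coordinates negative. Omitting the place given by $H\subset\C$, we obtain a unit $u\in\cO_H^\times$, fixed from now on, whose complex absolute values satisfy
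\begin{equation}\label{unit}
|gu|<1\qquad\text{for all }g\in G\setminus\{1,\tau\}.
\end{equation}
The next lemma combines \eqref{BB} with Minkowski's classical argument on the conjugates of such a unit.

\begin{lemma}\label{constant}
Let $F:G\to\bar\Q$ satisfy $F(g\tau)=F(g)$ for all $g$. If $\sum_{g\in G}F(g)\log_p(gu)=0$, then $F$ is constant.
\end{lemma}

\begin{proof}
Write $F=\sum_jc_jF_j$, where the $c_j\in\bar\Q$ are linearly independent over $\Q$ and the $F_j$ take integer values. Then $F_j(g\tau)=F_j(g)$, and by \eqref{BB} each product $\prod_g(gu)^{F_j(g)}$ is a root of unity. Let $F_j$ attain its minimum at $h$. Apply $h^{-1}$ to the product and take the logarithm of its complex absolute value. As $\sum_g\log|gu|=0$, we get
\[
\sum_{g\in G}\bigl(F_j(hg)-F_j(h)\bigr)\log|gu|=0 .
\]
The terms with $g\in\{1,\tau\}$ are zero. In every other term the first factor is non-negative and the second is negative, by \eqref{unit}. So all the first factors vanish, and $F_j$ is constant.
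\end{proof}

\subsection{The matrix $\Theta$}

Define
\[
\Theta=\sum_{g\in G}\log_p(gu)\,\rho(g\tau g^{-1})\in M_2(E).
\]

\begin{prop}\label{entries}
An entry $\Theta_{jk}$ is zero if and only if $\rho(g\tau g^{-1})_{jk}=0$ for all $g\in G$.
\end{prop}

\begin{proof}
Suppose that $\Theta_{jk}=0$. By Lemma~\ref{constant}, the function $g\mapsto\rho(g\tau g^{-1})_{jk}$ is constant. The matrix $\sum_g\rho(g\tau g^{-1})$ is scalar by Schur's lemma and has trace zero, so it vanishes. Hence the constant is zero. The converse is clear.
\end{proof}

\section{The equation of the tangent line: Proof of Theorem~\ref{galois}}\label{tangent}

\begin{lemma}\label{column}
The first column of $\Theta$ is non-zero. One has $\Theta_{21}=0$ if and only if \textup{(RM)} holds.
\end{lemma}

\begin{proof}
The first column of the invertible matrix $\rho(\tau)$ is non-zero, so the first assertion follows from Proposition~\ref{entries}. By the same proposition, $\Theta_{21}=0$ if and only if every conjugate of $\tau$ preserves the line $L=\bar\Q e_1$.

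Suppose that this is so. Then each line $\rho(g)L$ is one of the two eigenlines of $\rho(\tau)$. As $\rho$ is irreducible, the orbit of $L$ has exactly two elements, and the stabilizer of $L$ is $G_K$ for a quadratic field $K$. This stabilizer contains $\tau$ and $G_{\Q_p}$, so $K$ is real and $p$ splits in $K$. Thus (RM) holds.

Conversely, let $K$ be as in (RM). Then $\bar\Q^2$ is the sum of two $G_K$-stable lines. Since $\phi\in G_{\Q_p}\subset G_K$, one of them is $L$, by \eqref{phi}. Since $K$ is real, $G_K$ contains every conjugate of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
Multiply the identity of Proposition~\ref{cft}(iii) by $\rho(\tau)$ and take the trace. The result is $\Tr(\Theta Y)=0$, that is,
\begin{equation}\label{line}
\Theta_{11}\,a+\Theta_{21}\,b=0 .
\end{equation}
By Lemma~\ref{column}, $(a,b)$ therefore lies on the line spanned by $(\Theta_{21},-\Theta_{11})$. So $X\mapsto Y$ has rank at most one, and by Proposition~\ref{cft}(i) the same holds for $X\mapsto\delta_X$.

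If $\delta_X\neq0$, then $(a,b)$ is a non-zero multiple of $(\Theta_{21},-\Theta_{11})$. Hence $a=0$ if and only if $\Theta_{21}=0$. Proposition~\ref{cft}(ii) and Lemma~\ref{column} turn this into the stated equivalence.
\end{proof}

\section{Tangent vectors to the eigencurve}\label{hecke}

We use the following standard properties of $\cC$, none of which is specific to weight one. For (a)--(c) see \cite{CM,buzzard,chenevier,eigenbook}; a summary is given in \cite[\S1]{BeDi}. We normalize $\kappa$ so that a classical form of weight $k$ gives the character $z\mapsto z^{k-1}\varepsilon_p(z)$ of $\Z_p^\times$, where $\varepsilon_p$ is the $p$-part of its nebentypus. The other usual normalizations differ by an automorphism of $\cW$. Let $\chi:I_p\twoheadrightarrow\Z_p^\times$ be the cyclotomic character.

\begin{enumerate}
\item[(a)] $\cC$ is reduced and equidimensional of dimension one. Locally, its algebra of functions is generated over that of $\cW$ by $U_p$ and the $T_\ell$, $\ell\nmid Np$.
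\item[(b)] There is a continuous two-dimensional pseudo-character $t:G_\Q\to\cO(\cC)$ with $t(\Frob_\ell)=T_\ell$ for $\ell\nmid Np$. Its specialization at a classical point is the trace of the attached Galois representation.
\item[(c)] The locus $\cC^{\ord}$ where $|U_p|_p=1$ is open and closed, and the classical points of weight at least two are Zariski dense in it.
\item[(d)] For such a point $y\in\cC^{\ord}$, the attached representation $\rho_y$ is upper triangular on $G_{\Q_p}$ in a suitable basis. Its lower right entry is the unramified character sending $\Frob_p$ to $U_p(y)$, and $\det\rho_y=\kappa(y)\circ\chi$ on $I_p$. See \cite[Theorem 2]{wiles} for cusp forms; for Eisenstein series this is immediate.
\end{enumerate}

We also use the theorem of Nyssen \cite{nyssen} and Rouquier \cite{rouquier}: a pseudo-character with values in a complete local $\Q$-algebra, whose reduction is the trace of an absolutely irreducible representation over the residue field, is the trace of a lift of that representation.

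Note that $x\in\cC^{\ord}(E)$. A tangent vector at $x$ is a point $v\in\cC^{\ord}(E[\epsilon])$ reducing to $x$. For a function $F$ we write $F(v)=F(x)+\epsilon\,\partial_vF$. The function $\partial_vt:G_\Q\to E$ depends linearly on $v$.

\begin{prop}\label{vectors}
Let $v$ be a tangent vector at $x$.
\begin{enumerate}
\item[(i)] There is an $X\in Z$ with $\partial_vt=\delta_X$. For this $X$, one has $d\kappa(v)=0$ if and only if $\Tr X$ vanishes on $I_p$.
\item[(ii)] If $\partial_vt=0$, then $v=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Nyssen--Rouquier, the specialization of $t$ at $v$ is the trace of a lift $\tilde\rho$ of $\rho$ to $\GL_2(E[\epsilon])$. By Burnside's theorem and Nakayama's lemma, some four matrices $\tilde\rho(g_j)$ form a basis of $M_2(E[\epsilon])$. The entries of $\tilde\rho$ are then linear combinations of the continuous functions $g\mapsto\Tr\tilde\rho(gg_j)$. So $\tilde\rho=\rho_X$ for a continuous cocycle $X$, and $\delta_X=\partial_vt$. By \eqref{phi}, after conjugating by a matrix congruent to $1$ we may assume that $\rho_X(\phi)=\diag(\tilde\gamma,\tilde\alpha)$, where $\tilde\gamma$ and $\tilde\alpha$ lift $\gamma$ and $\alpha$.

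We show that $X$ is ordinary. Put $R=\cO(\cC^{\ord})$, and extend $t$, $\rho_y$ and $\rho_X$ to the group algebra $R[G_\Q]$, evaluating coefficients at $y$ and at $v$ in the last two cases. Let $r=\phi-U_p\in R[G_\Q]$, and let $s$ be either $r$ or $i-1$ with $i\in I_p$. For $y$ as in (d), both $\rho_y(r)$ and $\rho_y(s)$ have zero second row, so $\rho_y(rs)=\Tr(\rho_y(r))\,\rho_y(s)$. These points are Zariski dense and $\cC$ is reduced, so
\[
t(grs)=t(r)\,t(gs)\quad\text{in $R$, for all }g\in G_\Q .
\]
Evaluate at $v$. Since the $\rho_X(g)$ span $M_2(E[\epsilon])$ and the trace pairing is perfect, we find
\[
\bigl(\rho_X(r)-\Tr\rho_X(r)\bigr)\,\rho_X(s)=0 .
\]
The first factor is $\diag(U_p(v)-\tilde\alpha,\;U_p(v)-\tilde\gamma)$. Its lower right entry reduces to $\alpha-\gamma$ and is therefore a unit. So the second row of $\rho_X(s)$ is zero. For $s=i-1$ this says that $X\in Z$, and for $s=r$ it says that $U_p(v)=\tilde\alpha$.

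The determinant of a $2\times2$ matrix $A$ is $\frac12(\Tr(A)^2-\Tr(A^2))$. Hence the last formula in (d) also extends by density, and gives
\begin{equation}\label{weight}
\det\rho_X=\kappa(v)\circ\chi\quad\text{on }I_p .
\end{equation}
The characters $\kappa(v)$ and $\kappa(x)$ always agree on the finite group $(\Z/N\Z)^\times$, so $d\kappa(v)=0$ if and only if they agree on $\Z_p^\times=\chi(I_p)$. Now (i) follows from \eqref{trdet} and \eqref{weight}.

Suppose that $\partial_vt=0$. Then $\partial_vT_\ell=0$ for $\ell\nmid Np$. Also $\rho_X$ has the same trace as $\rho$, hence the same determinant. This gives $d\kappa(v)=0$ by \eqref{weight}. It also gives $(\tilde\alpha-\gamma)(\tilde\alpha-\alpha)=0$, so that $U_p(v)=\tilde\alpha=\alpha$ and $\partial_vU_p=0$. By (a), $v=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{main}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Smoothness and \'etaleness may be checked after extending scalars to $E$. By Proposition~\ref{vectors}, the linear map $v\mapsto\partial_vt$ embeds the tangent space at $x$ in $\{\delta_X:X\in Z\}$, which has dimension at most one by Theorem~\ref{galois}. Since $\cC$ has dimension one at $x$, the tangent space is a line and $x$ is a smooth point.

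Let $v$ span this line, and let $X$ be as in Proposition~\ref{vectors}(i). Then $\delta_X\ne0$ by Proposition~\ref{vectors}(ii). A morphism of smooth curves is \'etale at a point exactly when its differential there is non-zero. So $\kappa$ fails to be \'etale at $x$ if and only if $d\kappa(v)=0$, that is, if and only if $\Tr X$ vanishes on $I_p$. By Theorem~\ref{galois} this is equivalent to (RM).
\end{proof}

\end{document}
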